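\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Lc}{L^2_{\mathrm{comp}}}
\newcommand{\Lloc}{L^2_{\mathrm{loc}}}

\begin{document}

\title[Selberg's zeta function and the convex core]{Selberg's zeta function as a determinant on the convex core of a geometrically finite hyperbolic surface}
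\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borthwick, Judge and Perry on the order and the divisor of Selberg's zeta function for a geometrically finite hyperbolic surface. Up to explicit factors, the zeta function is shown to be the Fredholm determinant of a boundary value problem on the convex core. The zeros and the growth of this determinant can be found directly in the whole plane, so the proof needs no scattering operator, no functional equation, and no prior bound on the number of resonances.
\end{abstract}

\maketitle

\section{Introduction}\label{intro.sec}

Let $X=\Gamma\backslash\bbH$ be a geometrically finite hyperbolic surface, so that $\Gamma\subset PSL(2,\bbR)$ is discrete, torsion-free and finitely generated. Its closed geodesics are encoded in the Selberg zeta function $Z_X(s)$, defined in \S\ref{zeta.sec}. Its \emph{resonances} are the poles of the resolvent $R_X(s)=(\Delta_X-s(1-s))^{-1}$, continued meromorphically from $\re s>1/2$ to $\bbC$ as a map $\Lc\to\Lloc$ \cite{GZ95}. As in \cite{BJP}, their multiplicities are
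\begin{align*}
m_\zeta&=\rank\res_{s=\zeta}\,(2s-1)R_X(s)\qquad(\zeta\ne1/2),\\
m_{1/2}&=2\rank\res_{s=1/2}\,(2s-1)R_X(s)+\rank\res_{s=1/2}R_X(s).
\end{align*}
Our aim is a simple proof of the following result.

\begin{theorem}[Borthwick--Judge--Perry \cite{BJP}]\label{main.thm}
Let $X$ have Euler characteristic $\chi<0$ and $n_C$ cusps. Then $Z_X$ continues to a meromorphic function of order two, whose divisor is the sum of
\begin{enumerate}
\item a zero of order $m_\zeta$ at each resonance $\zeta$,
\item a zero of order $(2k+1)(-\chi)$ at $s=-k$, for each $k\in\bbN_0$,
\item a pole of order $n_C$ at $s=\frac12-k$, for each $k\in\bbN_0$.
\end{enumerate}
\end{theorem}

The area of $X$ may be finite or infinite. We also prove the factorization form of the result, Theorem \ref{fact.thm}. The condition $\chi<0$ leaves out only the elementary surfaces. The plane has $Z_X=1$ and resonances $-k$ of multiplicity $2k+1$, and a hyperbolic cylinder has $Z_X=\prod_k(1-e^{-(s+k)\ell})^2$ and double resonances at $-\bbN_0+(2\pi i/\ell)\bbZ$ \cite{GZ95,Bo}. For these the divisor formula holds by inspection. The horn has an end which is neither a funnel nor a cusp, and it obeys a different formula \cite{DP}.

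For finite area, Theorem \ref{main.thm} is a consequence of Selberg's trace formula \cite{He}. For surfaces without cusps it is due to Patterson and Perry \cite{PP}; see also \cite{BO}. Guillop\'e \cite{Gu} obtained the meromorphic continuation in general. The proof in \cite{BJP} reaches the half-plane $\re s<1/2$ through a functional equation involving the relative scattering determinant. It therefore relies on the work of Guillop\'e and Zworski \cite{GZ95,GZ97} for the quadratic bound on the number of resonances, and for the divisor, the growth and the logarithmic derivative of that determinant. It also uses expansions of the resolvent kernel at infinity, and a parametrix estimate from \cite{BJP03} followed by a Phragm\'en--Lindel\"of argument. The book \cite{Bo} and the recent extension to orbifolds and unitary twists by Doll and Pohl \cite{DP} follow the same plan.

None of these ingredients is used below. We start from the usual decomposition \cite{Bo}
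\[
X=K\cup(C_1\cup\dots\cup C_{n_C})\cup Y,
\]
where $K$ is a compact surface with boundary, the $C_i$ are cusps bounded by horocycles of length one, and $Y$ is a finite union of funnels. The convex core $N=K\cup C_1\cup\dots\cup C_{n_C}$ has area $-2\pi\chi$. We replace the funnels, and the constant Fourier terms in the cusps, by their Dirichlet-to-Neumann maps. This turns $\Delta_X-s(1-s)$ into an operator
\[
S(s)=I+(s-2)(s+1)B+T(s)
\]
on a fixed space of functions on $N$. Here $B$ is compact and independent of $s$, and $T(s)$ is a trace class operator given by quotients of Gamma functions. Since the dependence on $s$ is explicit, the regularized determinant $D(s)$ of $S(s)$ is meromorphic in $\bbC$, and Stirling's formula bounds its growth. Since $S(s)^{-1}$ represents the resolvent on $K$, unique continuation matches the zeros of $D$ with the resonances (\S\ref{core.sec}). The zeta function then has to be compared with $D$ only for real $s>2$, where the sums over $\Gamma$ converge absolutely (\S\ref{zeta.sec}). Apart from the continuation of $R_X$, which is needed to state the theorem, we quote only textbook analysis and hyperbolic geometry.

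The individual devices are known. Removing the constant term in a cusp is the idea of Lax--Phillips \cite{LP} and Colin de Verdi\`ere \cite{CdV}. Comparing determinants through a Dirichlet-to-Neumann map is the principle of the gluing formulas of Burghelea--Friedlander--Kappeler \cite{BFK} and Carron \cite{Ca}. It was applied to surfaces with cusps in \cite{Al}, and to special values of Selberg zeta functions in \cite{GG}. Such maps are used to compute resonances of surfaces with cusps in \cite{LS}, and to count eigenvalues in \cite{BGHN}. Our count uses the factorization of Gohberg and Sigal \cite{GS}. The model integrals in Proposition \ref{int.prop} are those of the trace formula and of \cite{Pa,BJP}, and we take the funnel factor $Z_Y$ from \cite{BJP}; these calculations are redone here. What we add is the observation that the single determinant $D$ yields the continuation, the divisor and the order of $Z_X$ together.

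\section{Model problems}\label{model.sec}

Throughout we write
\[
\lambda=s(s-1),\qquad \partial_\lambda=\frac1{2s-1}\frac{d}{ds},\qquad \langle s\rangle=1+|s|,
\]
and $\Psi$ denotes the digamma function.

A funnel is $[0,\infty)_r\times(\bbR/\ell\bbZ)_t$ with metric $dr^2+\cosh^2r\,dt^2$. A cusp is the quotient of $\{x+iy\in\bbH:y\ge1\}$ by $z\mapsto z+1$, and there we put $r=\log y$. By a \emph{channel} $\alpha$ we mean either a cusp, or a funnel together with a frequency $\kappa\in(2\pi/\ell)\bbZ$. To it we attach a unit vector $e_\alpha$ in $L^2$ of the circle $\{r=0\}$, namely $1$ or $\ell^{-1/2}e^{i\kappa t}$. For a function $u$, let $u_\alpha$ be the coefficient of $e_\alpha$ in $u|_{r=0}$.

For real $s>1$, let $f_\alpha(s)$ be the $L^2$ solution of $(\Delta+\lambda)f=0$ on the end with boundary value $e_\alpha$. Define $\Lambda_\alpha(s)$ by $-\partial_rf_\alpha|_{r=0}=\Lambda_\alpha e_\alpha$. Green's formula gives
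\begin{equation}\label{green}
\Lambda_\alpha=\|\nabla f_\alpha\|^2+\lambda\|f_\alpha\|^2>0,\qquad
\partial_\lambda\Lambda_\alpha=\|f_\alpha\|^2,
\end{equation}
the second as the limit of $\Lambda_\alpha(s)-\Lambda_\alpha(s')=(\lambda-\lambda')\langle f_\alpha(s),f_\alpha(s')\rangle$. In a cusp, $f_\alpha=y^{1-s}$ and $\Lambda_\alpha=s-1$.

\begin{proposition}\label{dn.prop}
For a funnel channel of frequency $\kappa$,
\begin{equation}\label{dn}
\Lambda_\alpha(s)=\phi(s+i\kappa)\,\phi(s-i\kappa),\qquad
\phi(z)=\sqrt2\,\frac{\Gamma((z+1)/2)}{\Gamma(z/2)}.
\end{equation}
If $s\in\bbC$ has distance at least $\varepsilon$ from the poles of this function, then
\begin{equation}\label{dn.est}
\bigl|\Lambda_\alpha(s)-|\kappa|\bigr|\le C_\varepsilon\langle s\rangle^2/\langle\kappa\rangle,
\end{equation}
with $C_\varepsilon$ independent of $\kappa$.
\end{proposition}

The poles of \eqref{dn} are the points $-(2n+1)\pm i\kappa$, $n\in\bbN_0$. They are simple for $\kappa\neq0$ and double for $\kappa=0$. So if $\ell_j$ are the boundary lengths of the funnels, the entire function
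\begin{equation}\label{ZY}
Z_Y(s)=\prod_j\Bigl(e^{-s\ell_j/4}\prod_{n\ge0}\bigl(1-e^{-(s+2n+1)\ell_j}\bigr)^2\Bigr)
\end{equation}
vanishes at each point to an order equal to the sum of the pole orders of all the $\Lambda_\alpha$ there. Estimating each factor shows that $\log|Z_Y(s)|\le C\langle s\rangle^2$.

We will also need three facts about the resolvent kernel $G_\bbH(s;z,w)$ of the plane.

\begin{proposition}\label{int.prop}
Let $s>1$. The kernel $G_\bbH(s)-G_\bbH(2)$ is continuous, and
\begin{equation}\label{id.int}
\bigl(G_\bbH(s)-G_\bbH(2)\bigr)(z,z)=-\frac{\Psi(s)-\Psi(2)}{2\pi}.
\end{equation}
If $\gamma(x+iy)=e^{m\ell}(\pm x+iy)$, with $m\in\bbZ$, is not the identity, then
\begin{equation}\label{hyp.int}
(2s-1)\int_{\{1<y<e^\ell\}}G_\bbH(s;z,\gamma z)\,dg(z)=\frac{\ell\,e^{-s|m|\ell}}{1\mp e^{-|m|\ell}}.
\end{equation}
Finally, as $a\to\infty$,
\begin{equation}\label{par.int}
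(2s-1)\sum_{n\ne0}\int_0^aG_\bbH(s;iy,iy+n)\,\frac{dy}{y^2}
=\log\frac a2-\Psi(s-\tfrac12)-\frac1{2s-1}+o(1).
\end{equation}
\end{proposition}

Both propositions are proved in Appendix \ref{app.sec}.

\section{The determinant on the convex core}\label{core.sec}

Let $\mathcal H_\ext\subset L^2(X)$ consist of the functions that vanish on $K$ and depend only on $y$ in each cusp. Let $\Pi$ be the orthogonal projection onto $\mathcal H_\ext^\perp$. Thus $\Pi$ erases a function on the funnels, removes its constant Fourier term in the cusps, and leaves it unchanged on $K$. It acts on $\Lc$ and $\Lloc$ as well. Let $R_\ext(s)$ be the inverse of $\Delta+\lambda$ on $\mathcal H_\ext$ with Dirichlet conditions at $r=0$, extended by zero to $\mathcal H_\ext^\perp$.

Define
\[
V=\{u\in H^1(N):\text{ the constant term of $u$ in each cusp is independent of }y\},
\]
and let $\iota:V\to L^2(X)$ be extension by zero followed by $\Pi$. This map is injective, since $u|_K$ determines the constants that $\Pi$ removes. On $V$ consider the form
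\[
q_s(u,v)=\int_N\nabla u\cdot\nabla\bar v\,dg+\lambda\langle\iota u,\iota v\rangle
+\sum_\alpha\Lambda_\alpha(s)\,u_\alpha\overline{v_\alpha}.
\]
For funnel channels $\Lambda_\alpha(2)\asymp\langle\kappa\rangle$, by \eqref{green} and \eqref{dn.est}. By the Sobolev trace theorem, $q_2$ is therefore equivalent to the $H^1(N)$ inner product on $V$. We take $q_2$ as the inner product of $V$. Then $q_s$ is represented by the operator
\begin{equation}\label{S.def}
S(s)=I+(\lambda-2)B+T(s),\qquad B=\iota^*\iota,\qquad
T(s)=J^*\diag\Bigl(\frac{\Lambda_\alpha(s)}{\Lambda_\alpha(2)}-1\Bigr)J,
\end{equation}
where $Ju=(\Lambda_\alpha(2)^{1/2}u_\alpha)_\alpha$ is a contraction into the square-summable sequences. We write $\mathcal S_p$ for the Schatten classes, and refer to \cite{Si} for their basic properties and for determinants.

\begin{lemma}\label{schatten.lem}
We have $B\in\mathcal S_p$ for every $p>1$. The family $T(s)$ is meromorphic in $\bbC$ with values in $\mathcal S_1$ and principal parts of finite rank. At distance at least $\varepsilon$ from the zeros of $Z_Y$ it satisfies $\|T(s)\|_1\le C_\varepsilon\langle s\rangle^2$.
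\end{lemma}

\begin{proof}
By \eqref{dn.est}, the funnel entries of the diagonal matrix in \eqref{S.def} are $O(\langle s\rangle^2\langle\kappa\rangle^{-2})$ away from their poles, and only finitely many of them have a pole in a given disk. The cusp entries are $s-2$. This proves the claims about $T$.

For $B$ we use Neumann bracketing. By the min-max principle, the eigenvalues of $q_2(u,u)/\|\iota u\|^2$ can only decrease if we drop nonnegative terms from $q_2$ and cut $N$ into $K$ and the annuli $\{n\le r\le n+1\}$, $n\in\bbN_0$, of the cusps. On $K$ the $j$th Neumann eigenvalue of $\Delta+2$ is at least $cj$, by Weyl's law. On an annulus only the Fourier modes $k\ne0$ occur, with Rayleigh quotient
\[
\int_n^{n+1}\bigl(|u'|^2+4\pi^2k^2e^{2r}|u|^2\bigr)e^{-r}dr\Big/\int_n^{n+1}|u|^2e^{-r}dr.
\]
The weight varies by a factor of at most $e$, so the eigenvalues are at least $c(m^2+k^2e^{2n})$, $m\in\bbN_0$. For $p>1$ both $\sum j^{-p}$ and
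\[
\sum_{k\neq0}\sum_{m,n\ge0}(m^2+k^2e^{2n})^{-p}\le C\sum_{k\ne0}\sum_{n\ge0}(|k|e^n)^{1-2p}
\]
are finite.
\end{proof}

It follows that $S(s)e^{-(\lambda-2)B}-I$ is meromorphic with values in $\mathcal S_1$. Hence
\begin{equation}\label{D.def}
D(s)=\det\bigl(S(s)e^{-(\lambda-2)B}\bigr)=e^{\tr T(s)}\,{\det}_2\,S(s)
\end{equation}
is meromorphic in $\bbC$, with $D(2)=1$. The goal of this section is:

\begin{proposition}\label{D.prop}
The function $Z_YD$ is entire of order at most two, and it vanishes to order exactly $m_\zeta$ at every $\zeta\in\bbC$.
\end{proposition}

The link between $S$ and the resolvent is a form of Krein's formula.

\begin{lemma}\label{krein.lem}
For real $s>1$, define $E(s):V\to\mathcal H_\ext$ by $Eu=\sum_\alpha u_\alpha f_\alpha(s)$. Then $E^*E=\partial_\lambda T$, the operator $S(s)$ is invertible, and
\begin{equation}\label{krein}
R_X-R_\ext=(\iota+E)\,S^{-1}(\iota+E)^*.
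\end{equation}
\end{lemma}

\begin{proof}
The $f_\alpha$ are mutually orthogonal, so \eqref{green} shows that $E$ is bounded and $E^*E=\partial_\lambda T$. Give $H^1(X)$ the inner product $(v,w)_s=\langle\nabla v,\nabla w\rangle+\lambda\langle v,w\rangle$. The pieces of $(\iota+E)u$ have matching traces on $\partial K$. By \eqref{green}, this function lies in $H^1(X)$ and
\[
\bigl((\iota+E)u,(\iota+E)v\bigr)_s=q_s(u,v).
\]
In particular $S(s)$ is injective. It is a compact perturbation of $I$, so it is invertible.

Let $W=H^1(X)\cap\mathcal H_\ext$, the form domain of the exterior Dirichlet problem. Given $w\in H^1(X)$, restrict it to $N$ and freeze its constant terms at $y=1$. This gives $u\in V$ with $w-(\iota+E)u\in W$. Moreover $W$ is orthogonal to $(\iota+E)V$, because $(\Delta+\lambda)f_\alpha=0$. Thus $H^1(X)=W\oplus(\iota+E)V$. Now $R_Xh$ is characterized by $(R_Xh,w)_s=\langle h,w\rangle$ for all $w\in H^1(X)$. Solving this equation in each summand gives \eqref{krein}.
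\end{proof}

To count zeros we use the \emph{polar degree} of an operator family $\Phi(s)$ whose principal part at $\zeta$ is $\sum_{j\geq1}\Phi_j(s-\zeta)^{-j}$. This is the rank of a block Hankel matrix:
\[
\delta_\zeta(\Phi)=\rank\,(\Phi_{i+j-1})_{i,j\ge1}.
\]
Equivalently, it is the dimension of the space of principal parts of $\Phi(s)h(s)$, as $h$ ranges over holomorphic vector functions. The second description shows that $\delta_\zeta$ does not depend on the local coordinate, and that it is unchanged when $\Phi$ is multiplied on either side by an invertible holomorphic family.

\begin{lemma}\label{gs.lem}
The family $S^{-1}$ is meromorphic in $\bbC$ with principal parts of finite rank, and $\ord_\zeta(Z_YD)=\delta_\zeta(S^{-1})$.
\end{lemma}

\begin{proof}
We follow \cite{GS}. Let $A=Se^{-(\lambda-2)B}$. Choose a finite-dimensional subspace $V_0\subset V$ containing the ranges of the polar coefficients of $A$ at $\zeta$ and of their adjoints. Take it so large that the compression of $A$ to $V_0^\perp$ is invertible near $\zeta$. Only the $V_0$ diagonal block of $A$ can have a pole, so block elimination gives $A=U_1(A_0\oplus I)U_2$ near $\zeta$. Here $U_1,U_2\in I+\mathcal S_1$ are holomorphic and invertible, and $A_0$ is a meromorphic matrix with $\det A_0\not\equiv0$. By the Smith normal form we may take $A_0=\diag((s-\zeta)^{k_j})$. This proves the first claim, and
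\[
\ord_\zeta D=\sum_{k_j>0}k_j-\sum_{k_j<0}|k_j|=\delta_\zeta(S^{-1})-\delta_\zeta(S).
\]
The functionals $u\mapsto u_\alpha$ are linearly independent. So by \eqref{S.def}, $\delta_\zeta(S)$ is the sum of the pole orders of the $\Lambda_\alpha$ at $\zeta$, which is $\ord_\zeta Z_Y$.
\end{proof}

\begin{lemma}\label{mult.lem}
For every $\zeta\in\bbC$ we have $\delta_\zeta(S^{-1})=\delta_\zeta(R_X)=m_\zeta$.
\end{lemma}

\begin{proof}
By \eqref{krein} and analytic continuation,
\begin{equation}\label{compress}
\Pi R_X(s)\Pi=\iota\,S(s)^{-1}\iota^*\quad\text{on }\Lc.
\end{equation}
Since $\iota$ is injective, $\iota^*\Lc$ is dense in $V$, and so $\delta_\zeta(S^{-1})=\delta_\zeta(\Pi R_X\Pi)$.

Let $L=\Delta_X+\zeta(\zeta-1)$. Expanding $(\Delta_X+\lambda)R_X=I$ at $\zeta$ shows that a power of $L$ annihilates the range of each polar coefficient of $R_X$. These ranges thus consist of real-analytic functions. Such functions are determined by their values on $K$, so $\Pi$ is injective on them. Let $M$ be a polar coefficient, or the Hankel matrix formed from all of them. Both $M$ and $\Pi$ are symmetric for the bilinear pairing $\int uv\,dg$. Using injectivity, transposition and injectivity again,
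\begin{equation}\label{ranks}
\rank\Pi M\Pi=\rank M\Pi=\rank\Pi M=\rank M.
\end{equation}
This proves the first equality.

If $\zeta\ne1/2$, use $\lambda-\zeta(\zeta-1)$ as the local coordinate, and let $A_j$ be the corresponding polar coefficients of $R_X$. Since $d\lambda=(2s-1)\,ds$, we have $\rank A_1=m_\zeta$. On the dense subspace $C_0^\infty(X)$, the identities $(\Delta_X+\lambda)R_X=R_X(\Delta_X+\lambda)=I$ give $A_{j+1}=-LA_j=-A_jL$. The Hankel matrix is therefore $\bigl((-L)^{i-1}A_1(-L)^{j-1}\bigr)$, and its rank is that of $A_1$.

If $\zeta=1/2$, put $\nu=s-1/2$, and let $Q$ be the orthogonal projection onto the $L^2$ kernel of $\Delta_X-1/4$. By the spectral theorem, $\nu^2R_X\to Q$ strongly as $\nu\to0$ along $\arg\nu=\pi/4$. So the principal part of $R_X$ has the form $Q\nu^{-2}+A\nu^{-1}$, and $m_{1/2}=2\rank Q+\rank A$.

No channel carries a nonzero $L^2$ solution at $s=1/2$. In a cusp the solutions are spanned by $y^{1/2}$ and $y^{1/2}\log y$. In a funnel they are $v(r)e^{i\kappa t}/\sqrt{\cosh r}$ with $v''=(\kappa^2+\frac14)(\sech^2r)\,v$, and this equation has a basis of solutions asymptotic to $1$ and $r$. Hence $Q=\Pi Q=Q\Pi$. The family of bounded operators \eqref{compress} thus commutes with $Q$. It is the direct sum of $\nu^{-2}I$ on the range of $Q$ and a family with principal part $\Pi A\Pi\,\nu^{-1}$. By \eqref{ranks}, its polar degree is $2\rank Q+\rank A$.
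\end{proof}

\begin{proof}[Proof of Proposition \ref{D.prop}]
By Lemmas \ref{gs.lem} and \ref{mult.lem}, $Z_YD$ is entire with the stated zeros. For $1<p\le2$ we have $|(1+w)e^{-w}|\le\exp(C_p|w|^p)$ on $\bbC$, so Weyl's inequality gives $\log|{\det}_2(I+A)|\le C_p\|A\|_p^p$. By \eqref{D.def} and Lemma \ref{schatten.lem},
\[
\log|Z_Y(s)D(s)|\le C_{p,\varepsilon}\langle s\rangle^{2p}
\]
outside the disks of radius $\varepsilon$ about the zeros of $Z_Y$. These zeros lie in finitely many lattices, so for small $\varepsilon$ each component of the union of the disks has diameter at most one. The maximum principle then extends the bound to $\bbC$. As $p>1$ is arbitrary, the order is at most two.
\end{proof}

\section{Selberg's zeta function}\label{zeta.sec}

For $\re s>1$ the zeta function is the product
\[
Z_X(s)=\prod_{\{\gamma\}}\prod_{k\ge0}\bigl(1-e^{-(s+k)\ell(\gamma)}\bigr)
\]
over the primitive hyperbolic conjugacy classes of $\Gamma$, with $\ell(\gamma)$ the translation length. Let $\Gamma_2$ be the reciprocal of Barnes' $G$-function, and set
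\[
Z_\infty(s)=\bigl((2\pi)^s\,\Gamma_2(s)^2/\Gamma(s)\bigr)^{-\chi}.
\]
Then $1/Z_\infty$ is entire of order two, and its zeros are the points $-k$, $k\in\bbN_0$, with order $(2k+1)(-\chi)$. The classical formula $-\Gamma_2'/\Gamma_2=(s-1)\Psi(s)-s+\frac12(1+\log2\pi)$ gives
\begin{equation}\label{zinf}
\partial_\lambda\log Z_\infty=\chi\cdot(\Psi(s)-1).
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{BJP}}]\label{fact.thm}
The product over the resonances
\[
P_X(s)=s^{m_0}\prod_{\zeta\neq0}\Bigl((1-s/\zeta)\,e^{s/\zeta+s^2/2\zeta^2}\Bigr)^{m_\zeta}
\]
converges, and there is a polynomial $q$ of degree at most two such that
\[
Z_X(s)Z_\infty(s)=e^{q(s)}\,\Gamma(s-\tfrac12)^{n_C}P_X(s).
\]
\end{theorem}

This gives the divisor in Theorem \ref{main.thm} and exhibits $Z_X$ as a quotient of entire functions of order at most two. The zeros at $-\bbN_0$ prevent the order from being smaller, so Theorem \ref{main.thm} follows. It remains to compare $Z_X$ with $D$.

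\begin{proposition}\label{glue.prop}
There are constants $c_0,c_1$ such that for real $s>2$,
\begin{equation}\label{glue}
Z_X(s)Z_\infty(s)=e^{c_0+c_1s(s-1)}\bigl(2^s\,\Gamma(s-\tfrac12)\bigr)^{n_C}Z_Y(s)D(s).
\end{equation}
\end{proposition}

\begin{proof}
For any quantity $\Phi$ depending on $s$, write $[\Phi]=\Phi(s)-\Phi(2)$. By Lemma \ref{krein.lem}, $\partial_\lambda S=B+E^*E$. Differentiating \eqref{D.def} therefore gives
\[
\partial_\lambda\log D=\tr\bigl(S^{-1}(B+E^*E)-B\bigr)
=\tr\bigl(\iota(S^{-1}-I)\iota^*\bigr)+\tr\bigl(ES^{-1}E^*\bigr).
\]
The cyclic permutations are allowed because $\iota\in\mathcal S_4$, while $S^{-1}-I$ and $E$ belong to $\mathcal S_2$. Put $M=[R_X-R_\ext]$. Since $S(2)=I$, formula \eqref{krein} yields
\[
[\partial_\lambda\log D]=\tr\bigl(\Pi M\Pi\bigr)+\tr\bigl((I-\Pi)M(I-\Pi)\bigr).
\]

Let $X_a$ be $X$ with every end cut off at $r=\log a$. Multiplication by its indicator function commutes with $\Pi$ and tends strongly to $I$ as $a\to\infty$. The operators $-[R_X]$ and $-[R_\ext]$ are nonnegative, and the formulas below show that their kernels are continuous. By Mercer's theorem, their compressions to $X_a$ are of trace class, with traces given by integration over the diagonal. Hence
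\begin{equation}\label{trace}
[\partial_\lambda\log D]=\lim_{a\to\infty}\int_{X_a}[G_X-G_\ext](z,z)\,dg(z),
\end{equation}
where $G_X$ and $G_\ext$ are the kernels of $R_X$ and $R_\ext$.

We have $G_X(s;z,w)=\sum_{\gamma\in\Gamma}G_\bbH(s;z,\gamma w)$. The kernel $G_\ext$ vanishes unless both points lie in the same end. On a funnel, viewed as the quotient of $\{x\geq0\}$ by $z\mapsto e^\ell z$, the method of images gives
\[
G_\ext(s;z,w)=\sum_{m\in\bbZ}\bigl(G_\bbH(s;z,e^{m\ell}w)-G_\bbH(s;z,-e^{m\ell}\bar w)\bigr).
\]
On a cusp, at heights $1\le y\le y'$, it equals $(y^s-y^{1-s})(y')^{1-s}/(2s-1)$. We sort the terms of \eqref{trace} into four groups. Positivity of $G_\bbH$ justifies exchanging sums and integrals in each.

\emph{Identity terms.} On the funnels these cancel between $G_X$ and $G_\ext$. On $N$, which has area $-2\pi\chi$, they contribute $\chi[\Psi]=[\partial_\lambda\log Z_\infty]$, by \eqref{id.int} and \eqref{zinf}.

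\emph{Hyperbolic terms of $G_X$.} Each hyperbolic class is $\{\gamma^m\}$ for a unique primitive class $\{\gamma\}$ and $m\ge1$. Its sum unfolds to an integral over $\langle\gamma\rangle\backslash\bbH$. By \eqref{hyp.int} the total is
\[
\frac1{2s-1}\sum_{\{\gamma\}}\sum_{m\ge1}\frac{\ell(\gamma)e^{-sm\ell(\gamma)}}{1-e^{-m\ell(\gamma)}}=\partial_\lambda\log Z_X,
\]
so these terms contribute $[\partial_\lambda\log Z_X]$.

\emph{The remaining funnel terms of $G_\ext$.} On the diagonal they are even in $x$, and they are integrated over $\{x>0,\ 1<y<e^\ell\}$. By \eqref{hyp.int}, their integral times $2s-1$ is
\[
-\frac\ell4+\ell\sum_{m\ge1}\Bigl(\frac{e^{-sm\ell}}{1-e^{-m\ell}}-\frac{e^{-sm\ell}}{1+e^{-m\ell}}\Bigr)
=-\frac\ell4+2\ell\sum_{m\ge1}\sum_{n\ge0}e^{-(s+2n+1)m\ell}.
\]
This is the logarithmic derivative of the corresponding factor of \eqref{ZY}. So these terms contribute $-[\partial_\lambda\log Z_Y]$.

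\emph{Parabolic terms of $G_X$ and cusp terms of $G_\ext$.} The parabolic classes belonging to a given cusp are represented once each by the translations $z\mapsto z+n$, $n\ne0$. Their integral unfolds to the part of the strip $\{0\le x<1\}$ lying over $X_a$. This part consists of $\{1\le y\le a\}$ and a subset of $\{y<1\}$ which exhausts that region as $a\to\infty$. The integral times $2s-1$ is thus given by \eqref{par.int}, up to $o(1)$. From it we must subtract
\[
\int_1^a(y^s-y^{1-s})\,y^{1-s}\,\frac{dy}{y^2}=\log a-\frac1{2s-1}+o(1).
\]
The difference tends to $-\log2-\Psi(s-\frac12)$. So each cusp contributes $-[\partial_\lambda\log(2^s\Gamma(s-\frac12))]$.

Adding the four contributions shows that $\partial_\lambda$ of the logarithm of
\[
\frac{Z_XZ_\infty}{(2^s\Gamma(s-\frac12))^{n_C}Z_YD}
\]
is constant, which is \eqref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fact.thm}]
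By Proposition \ref{D.prop} and Hadamard's theorem, $P_X$ converges and $Z_YD=e^{q_1}P_X$ for a polynomial $q_1$ of degree at most two. Substitute this into \eqref{glue} and continue analytically.
\end{proof}

\appendix
\section{Calculations for the model ends}\label{app.sec}

We use three standard formulas for the Green's function of the plane (see \cite[Chapters 1 and 5]{Iw} and \cite{He}). With $u=|z-w|^2/(4\im z\im w)$,
\begin{equation}\label{euler}
G_\bbH(s;z,w)=g_s(u)=\frac1{4\pi}\int_0^1\frac{(t(1-t))^{s-1}}{(t+u)^s}\,dt.
\end{equation}
As $u\to0$ we have $4\pi g_s(u)=-\log u-2\Psi(s)+2\Psi(1)+o(1)$, which gives \eqref{id.int}. Integration along a horocycle produces the Green's function of $-y^2\partial_y^2+\lambda$:
\begin{equation}\label{horo}
(2s-1)\int_\bbR G_\bbH(s;iy,\xi+iy')\,d\xi=\min(y,y')^s\max(y,y')^{1-s}.
\end{equation}

\subsection{Funnel}

\begin{proof}[Proof of Proposition \ref{dn.prop}]
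The radial equation is $\mathcal Lf=0$, with $\mathcal L=\partial_r^2+\tanh r\,\partial_r-\kappa^2\sech^2r-\lambda$. One computes
\[
\mathcal L\sech^\sigma r=(\sigma-s)(\sigma+s-1)\sech^\sigma r-(\sigma^2+\kappa^2)\sech^{\sigma+2}r.
\]
Summing over $\sigma\in s+2\bbN_0$ gives the decaying solution
\[
f=\sech^sr\cdot{}_2F_1(b_+,b_-;s+\tfrac12;\sech^2r),\qquad b_\pm=\tfrac12(s\pm i\kappa).
\]
By Gauss's connection formula, as $r\to0$,
\[
\frac{f(r)}{\Gamma(s+\frac12)}=\frac{\Gamma(\frac12)}{\Gamma(b_++\frac12)\Gamma(b_-+\frac12)}
+\frac{\Gamma(-\frac12)}{\Gamma(b_+)\Gamma(b_-)}\,r+O(r^2).
\]
Taking $-f'(0)/f(0)$ gives \eqref{dn}.

Stirling's formula shows that $\phi(z)=(z-\frac12)^{1/2}(1+O(|z|^{-2}))$ for $|z|\ge1$ and $|\arg z|\le3\pi/4$. If $|\kappa|\ge2\langle s\rangle$, then both points $s\pm i\kappa$ lie in this region and have modulus at least $|\kappa|/2$. Hence
\[
\Lambda_\alpha(s)=|\kappa|\Bigl(1+\frac{(s-\frac12)^2}{\kappa^2}\Bigr)^{1/2}\bigl(1+O(\kappa^{-2})\bigr),
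\]
which implies \eqref{dn.est}. For the other $\kappa$, combine Stirling's formula in $\re z\ge0$ with the reflection formula $\phi(z)=\tan(\pi z/2)\,\phi(1-z)$. This gives $|\phi(z)|\le C_\varepsilon\langle z\rangle^{1/2}$ at distance at least $\varepsilon$ from the poles of $\phi$. So if $|\kappa|<2\langle s\rangle$, both $\Lambda_\alpha(s)$ and $\kappa$ are $O(\langle s\rangle)$, and \eqref{dn.est} follows again.
\end{proof}

\begin{proof}[Proof of \eqref{hyp.int}]
By translation invariance, $G_\bbH(s;z,\gamma z)=G_\bbH(s;iy,\xi+ie^{m\ell}y)$ with $\xi=(\pm e^{m\ell}-1)x$. By \eqref{horo}, the integral in $x$, multiplied by $2s-1$, equals $y\,e^{-s|m|\ell}/(1\mp e^{-|m|\ell})$. Now integrate against $dy/y^2$ from $1$ to $e^\ell$.
\end{proof}

\subsection{Cusp}

\begin{proof}[Proof of \eqref{par.int}]
Inserting \eqref{euler} and evaluating two Beta integrals, first in $u$ and then in $t$, we get
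\[
\mathcal M(w)=\int_0^\infty g_s(u)u^{w-1}du=\frac{\Gamma(w)^2\,\Gamma(s-w)}{4\pi\,\Gamma(s+w)},\qquad 0<w<s.
\]
Substitute $t=|n|/2y$, and use $\sum_{1\le n\le x}1/n=\log x-\Psi(1)+O(x^{-1/2})$, which holds for all $x>0$. This gives
\begin{align*}
\sum_{n\ne0}\int_0^ag_s\Bigl(\frac{n^2}{4y^2}\Bigr)\frac{dy}{y^2}
&=4\int_0^\infty g_s(t^2)\sum_{1\le n\le2at}\frac1n\;dt\\
&=2\mathcal M(\tfrac12)\bigl(\log2a-\Psi(1)\bigr)+\mathcal M'(\tfrac12)+o(1).
\end{align*}
Here $2\mathcal M(\frac12)=1/(2s-1)$, and
\[
(2s-1)\mathcal M'(\tfrac12)=\Psi(\tfrac12)-\Psi(s-\tfrac12)-\frac1{2s-1}.
\]
Since $\Psi(\frac12)-\Psi(1)=-2\log2$, we obtain \eqref{par.int}.
\end{proof}

\end{document}
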